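\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\title{Non-exact Lagrangians and closed characteristics\\
       in cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\str}{\operatorname{str}}
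\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed manifold whose fundamental group has an element of
infinite order. We prove the Weinstein conjecture for every contact type
hypersurface in $T^*M$ whose inside contains a closed Lagrangian that is
homologically essential over $M$ and incompressible in the inside. Without
the contact condition we obtain almost existence. Neither the hypersurface
nor the Lagrangian is subject to an exactness condition, and the zero section
plays no role. These results come from a bound on the
Biran-Polterovich-Salamon capacity relative to a non-exact Lagrangian $L$.
Suppose that $L$ has $r$ sheets over a point and bounds no holomorphic discs
of Maslov index at most one. Then, for every nontrivial class of loops
$\alpha$, each Hamiltonian which is sufficiently large over $L$ has a
1-periodic orbit in one of the classes $\alpha,\alpha^2,\dots,\alpha^r$. The
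powers cannot be dispensed with. The proof applies the Cayley--Hamilton
theorem to counts of holomorphic annuli.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $M$ be a closed connected Riemannian manifold. We write $(x,y)$ for the
points of the cotangent bundle $\pi:T^*M\to M$, and $DT^*M$ for the set
$\{\abs y<1\}$. The Liouville form is $\theta=y\,dx$, the symplectic form is
$\Omega=-d\theta$, and Hamiltonian vector fields are defined by
$dH=\iota(X_H)\Omega$. With $S^1=\R/\Z$, the action of a loop
$z:S^1\to T^*M$ is
\[
   \Aa_H(z):=\int_0^1\bigl(\theta(\dot z)-H_t(z)\bigr)\,dt .
\]

Throughout, $L\subset T^*M$ is a closed connected Lagrangian submanifold. We
call $L$ \emph{essential} in each of the following two cases:
\begin{enumerate}
\item[(E1)] the map $\pi|_L$ has nonzero degree modulo two;
\item[(E2)] $M$ and $L$ are oriented and spin, and $\pi|_L$ has nonzero degree.
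\end{enumerate}
Fix a regular value $x_0$ of $\pi|_L$ and let $r\ge1$ be the number of its
preimages. For $\alpha\in\pi_1(M,x_0)$, let $\ell_\alpha$ be the least length
of a loop at $x_0$ in the class $\alpha$. A loop in $T^*M$
\emph{represents} $\alpha$ if its projection is freely homotopic to such a
loop. Periodic orbits are not required to be simple.

The form $\theta|_L$ is closed, but we do not assume it to be exact. So $L$
may bound holomorphic discs, and we measure them as follows. Let $\Jj$ be the
set of $\Omega$-compatible almost complex structures which satisfy
$d\rho\circ J=\theta$ outside a compact set, where $\rho:=\abs y$. For
$J\in\Jj$, let $\hbar(L,J)$ be the infimum of the areas of the nonconstant
$J$-holomorphic discs with boundary on $L$ and Maslov index at most one. Put
\[
   \hbar(L):=\sup_{J\in\Jj}\hbar(L,J)\in(0,\infty].
\]
For instance, $\hbar(L)=\infty$ if $L$ is weakly exact, or monotone with
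minimal Maslov number at least two, or an orientable surface.

\begin{theoremABC}[Existence of a 1-periodic orbit]\label{thm:A}
Let $L\subset DT^*M$ be essential and let $\alpha\in\pi_1(M,x_0)$ be
nontrivial. Given $H\in C_0^\infty(S^1\times DT^*M)$, set
\[
   c:=-\int_0^1\max_LH_t\,dt,\qquad
   \delta:=\int_0^1\Bigl(\max_LH_t-\min_{T^*M}H_t\Bigr)dt .
\]
Assume that $c\ge2r\ell_\alpha$ and $\hbar(L)\ge2r\ell_\alpha+\delta$. Then
there are $k\in\{1,\dots,r\}$ and a 1-periodic orbit $z$ of $H$ which
represents $\alpha^k$ and has action $\Aa_H(z)>c-k\ell_\alpha$.
\end{theoremABC}

For the zero section, a theorem of this kind was found by Biran, Polterovich
and Salamon~\cite{BPS} on flat tori and negatively curved manifolds. It was
proved for all closed manifolds by Weber~\cite{We06}, and extended to Finsler
metrics by Gong and Xue~\cite{GX}. These proofs compute the Floer homology of
radial Hamiltonians and squeeze $H$ between two of them, which is not possible
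for a general $L$. Holomorphic annuli between two Lagrangians were used earlier
by Gatien and Lalonde~\cite{GL} and by Lee~\cite{Lee} to find noncontractible
orbits.

Two features of Theorem~\ref{thm:A} have no counterpart for the zero section,
and both are necessary. The exponent $k=r$ can be the only one that occurs
(Example~\ref{ex:power}), and the factor $2$ is optimal for $r=1$
(Example~\ref{ex:two}). For the zero section our argument gives back Weber's
theorem with its sharp constant (Remark~\ref{re:exact}).

Here is the idea of the proof. Move the cotangent fibre once around $\alpha$.
Counting holomorphic strips between the moving fibre and $L$ gives an
$r\times r$ matrix. Its entries record the periods of $\theta|_L$. The
supertrace of the $k$-th power of this matrix counts holomorphic annuli in the
class $\alpha^k$. Any particular supertrace may vanish. But the supertrace of
the zeroth power is the degree of $L$, so the Cayley--Hamilton identity
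produces a nonzero count for some $k\le r$, together with a bound on the
energy. Inserting $H$ and making the annuli long yields the orbit.

The matrix is the monodromy of the Floer cohomology of $L$ with the fibres.
That local system goes back to Fukaya, Seidel and Smith~\cite{FSS} for exact
$L$. For spectral curves it was studied by Shende~\cite{Sh}, Nho~\cite{Nho},
and Casals and Nho~\cite{CN}. The identification of its trace with a count of
annuli is a Cardy relation, as in Abouzaid~\cite{Ab10}. We use neither Floer
cohomology nor the invertibility of the matrix. This is why a finite lower
bound for $\hbar(L)$ suffices.

In the applications the hypothesis on $\hbar(L)$ is replaced by a topological
one, which involves only the inside of the hypersurface. The area and the
Maslov index of a disc with boundary on $L$ depend only on its boundary loop
$\beta$. We denote them by $-\int_\beta\theta$ and $\mu(\beta)$. Let
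$W\subset T^*M$ contain $L$. We say that $L$ is \emph{positive in $W$} if every
loop $\beta$ in $L$ which is contractible in $W$ satisfies
\[
   -\int_\beta\theta>0\qquad\Longrightarrow\qquad\mu(\beta)\ge2 .
\]
This holds whenever $\pi_1(L)\to\pi_1(W)$ is injective. More generally it holds
if $L$ is weakly exact in $W$, or monotone in $W$ with minimal Maslov number at
least two. It says nothing about discs which leave $W$.

\begin{theoremABC}[Almost existence]\label{thm:B}
Let $H:T^*M\to\R$ be smooth, proper and bounded from below. Let $L$ be
essential, put $e_0:=\max_LH$, and suppose that $L$ is positive in
$\{H\le e_1\}$ for some $e_1>e_0$. Then at least one of the following is true.
\begin{enumerate}
\item[(i)] For almost every $e\in(e_0,e_1)$, the level $\{H=e\}$ carries a
   nonconstant periodic orbit which is contractible in $T^*M$.
\item[(ii)] For every $\alpha\in\pi_1(M,x_0)$ of infinite order and almost
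   every $e>e_0$, the level $\{H=e\}$ carries a periodic orbit which represents
   one of $\alpha,\dots,\alpha^r$.
\end{enumerate}
\end{theoremABC}

\begin{theoremABC}[Closed characteristics]\label{thm:C}
Suppose that $\pi_1(M)$ has an element of infinite order. Let $W\subset T^*M$
be a compact domain with smooth convex boundary $Q$. Assume that the interior of
$W$ contains an essential Lagrangian $L$ which is positive in $W$. Then $Q$
carries a closed characteristic.

More precisely, suppose that no closed Reeb orbit on $Q$ is contractible in
$T^*M$. Then there is a constant $C$ such that, for every $\alpha$ of infinite
order, one of the classes $\alpha,\dots,\alpha^r$ is represented by a closed
Reeb orbit of period at most $C\ell_\alpha$.
\end{theoremABC}

Convexity means that some vector field $Z$ with $\mathcal L_Z\Omega=\Omega$ is
defined near $Q$ and points out of $W$. The Reeb flow is that of the contact
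form $-\iota(Z)\Omega|_Q$. The field $Z$ need not extend to $W$ or to $T^*M$.

Theorem~\ref{thm:C} is a case of the Weinstein conjecture~\cite{Wei79}. In
cotangent bundles, Hofer and Viterbo~\cite{HV88} proved the conjecture for
hypersurfaces which enclose the zero section. Results for arbitrary
hypersurfaces require assumptions on $M$. They include finite fundamental
group~\cite{Vi97}, certain circle actions~\cite{Ir14}, rational
inessentiality~\cite{FP}, and a nonzero Hurewicz map in degree two~\cite{AFO}.
For surfaces the conjecture follows from the theorem of Taubes~\cite{Ta07}.
Barraud, Damian, Humili\`ere and Oancea~\cite{BDHO} treat a class of
hypersurfaces over manifolds which are not aspherical. See~\cite{Open} for an
account of the open problems.

Theorems~\ref{thm:B} and~\ref{thm:C} apply to every closed aspherical manifold,
for instance to hyperbolic manifolds of any dimension. If $M$ is negatively
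curved, the number of primitive classes with $\ell_\alpha\le T$ grows
exponentially in $T$, and roots in $\pi_1(M)$ are unique. So in that case $Q$
has either a closed Reeb orbit which is contractible in $T^*M$, or exponentially
many geometrically distinct ones.

These results fall short of the full Weinstein conjecture in cotangent bundles.
We need a closed Lagrangian inside $Q$, because the Cayley--Hamilton argument
needs a finite number of sheets. We do not know how to remove this hypothesis.
Nor do we decide whether the Hofer--Zehnder capacity of $DT^*M$ is finite for
orientable hyperbolic surfaces, a question recorded in~\cite{Open}.

Section~\ref{sec:annuli} sets up the moduli spaces of annuli and proves the
trace formula. Section~\ref{sec:BPS} contains the Cayley--Hamilton argument, the
proof of Theorem~\ref{thm:A}, and the examples. In Section~\ref{sec:hyp} we show
that hypersurfaces without contractible orbits force $\hbar(L)=\infty$, and we
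prove Theorems~\ref{thm:B} and~\ref{thm:C}.

\section{Floer annuli}\label{sec:annuli}

In this section $L$, $\alpha$, $H$, $c$ and $\delta$ are as in
Theorem~\ref{thm:A}. Coefficients lie in $\K=\Z_2$ in case (E1) and in $\K=\Q$
in case (E2). Thus the degree $d$ of $\pi|_L$ is a nonzero element of $\K$. We
write $P:=L\cap T^*_{x_0}M$. This is a transverse intersection of $r$ points.

Choose $\eps>0$ such that $L$ and the supports of all $H_t$ lie in
$\{\rho<1-\eps\}$, and put $\kappa:=1-\eps/2$. Fix a smooth convex function
$h:[0,\infty)\to\R$ with
\begin{equation}\label{eq:h}
   h=0\ \text{ on }[0,1-\eps],\qquad
   h(\rho)=\rho-\kappa\ \text{ for }\rho\ge1 .
\end{equation}
Then $0\le h'\le1$ and $\rho-h(\rho)\le\kappa$. Choose $\ell>\ell_\alpha$ so
close to $\ell_\alpha$ that
\[
   \lambda:=\kappa\ell<\ell_\alpha .
\]
There is a smooth loop $\gamma_0:\R/\ell\Z\to M$ in the class $\alpha$ which has
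speed at most one and equals $x_0$ near $0$. Since $\lambda<\ell_\alpha$, we can
choose $J_0\in\Jj$ with
\begin{equation}\label{eq:hbar}
   \hbar_0:=\hbar(L,J_0)>2r\lambda+\delta .
\end{equation}
Let $\rho_0\ge1$ be such that $d\rho\circ J_0=\theta$ on $\{\rho\ge\rho_0\}$.

\subsection{Equation and a priori bounds}

\begin{definition}\label{def:datum}
A \emph{datum of winding number $k\in\Z$} is a tuple $\dd=(R,\psi,a,G,J)$ with
the following entries.
\begin{enumerate}
\item $R$ is a positive number.
\item $\psi:\R\to\R$ is smooth, $\psi(0)=0$, and $\psi(t+1)=\psi(t)+k\ell$.
\item $a:S^1\to\R$ is smooth and $a\ge|\dot\psi|$.
\item $G$ is a smooth Hamiltonian on $S^1\times T^*M$ supported in
   $\{\rho<1-\eps\}$. Either $G=0$, or else $k\ne0$, $G_t=0$ for
   $t\in[\frac12,1]$, and $\psi$ is constant on $[0,\frac12]$.
\item $J=(J_{s,t})$ is a smooth family in $\Jj$, parametrized by
   $[0,R]\times S^1$. It agrees with $J_0$ outside $DT^*M$ and for $s=R$.
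\end{enumerate}
The \emph{cost} of $\dd$ is
\[
   \|\dd\|:=\kappa\int_0^1a\,dt
   +\int_0^1\Bigl(\max_LG_t-\min_{T^*M}G_t\Bigr)dt .
\]
\end{definition}

Given a datum, set $\gamma:=\gamma_0\circ\psi$ and $K_t:=a(t)h(\rho)+G_t$. The
loop $\gamma$ represents $\alpha^k$ and satisfies $\abs{\dot\gamma}\le a$. We
study the smooth maps $u:[0,R]\times S^1\to T^*M$ with
\begin{equation}\label{eq:floer}
   \p_su+J_{s,t}(u)\bigl(\p_tu-X_{K_t}(u)\bigr)=0,\qquad
   u(0,t)\in T^*_{\gamma(t)}M,\qquad u(R,t)\in L .
\end{equation}
The \emph{weight} and the \emph{energy} of $u$ are
\[
   w(u):=-\int_0^1\theta\bigl(\p_tu(R,t)\bigr)\,dt,\qquad
   E(u):=\int_0^R\!\!\int_0^1\abs{\p_su}^2dt\,ds .
\]
The weight is a homotopy invariant, because $\theta|_L$ is closed. The
\emph{index} of $u$ is the Fredholm index of the linearized equation. Moving
cotangent fibres as boundary conditions appear also in~\cite{Ab15}.

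\begin{lemma}[Energy and $C^0$-bound]\label{le:bounds}
Let $u$ solve~\eqref{eq:floer}.
\begin{enumerate}
\item[(i)] $E(u)\le w(u)+\|\dd\|$.
\item[(ii)] $\Aa_K(u(s,\cdot))\ge-w(u)-\int_0^1\max_LG_t\,dt$ for every
   $s\in[0,R]$.
\item[(iii)] $\rho\circ u\le\rho_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:floer} gives
$\frac{d}{ds}\Aa_K(u(s,\cdot))=-\int_0^1\abs{\p_su}^2dt$. Since $h$ vanishes on
$L$,
\[
   \Aa_K(u(R,\cdot))\ge-w(u)-\int_0^1\max_LG_t\,dt .
\]
This proves (ii). On the other boundary circle we have
$\theta(\p_tu)=\langle y,\dot\gamma\rangle\le a\rho$. Hence
\[
   \Aa_K(u(0,\cdot))\le\int_0^1\bigl(a\,(\rho-h(\rho))-G_t(u)\bigr)dt
   \le\kappa\int_0^1a\,dt-\int_0^1\min G_t\,dt .
\]
Subtracting the two inequalities gives (i).

For (iii) put $f:=\rho\circ u$. On the set $\{f>\rho_0\}$ we have
$X_{K_t}=aX_\rho$, $\theta(X_\rho)=\rho$ and $d\rho\circ J=\theta$. So
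\eqref{eq:floer} implies
\[
   \p_sf=af-\theta(\p_tu),\qquad\p_tf=\theta(\p_su),
\]
and therefore
\[
   \Delta f=a\,\p_sf+\Omega(\p_su,\p_tu)=\abs{\p_su}^2\ge0 .
\]
At $s=0$ the inward derivative is
$\p_sf=af-\langle y,\dot\gamma\rangle\ge0$. Suppose that $\max f>\rho_0$. The
maximum is not attained on $\{s=R\}$, where $f<1$. By the strong maximum
principle and the Hopf boundary lemma, $f$ is constant near every point where
the maximum is attained. So $f$ is constant, which is absurd.
\end{proof}

\begin{lemma}\label{le:const}
A solution of~\eqref{eq:floer} with $\p_su\equiv0$ is a constant map to a point
of $P$, and then $G=0$ and $\gamma\equiv x_0$. Such a solution is regular and has
index zero.
\end{lemma}

\begin{proof}
The solution is an orbit of $X_K$ which lies in $L$ and projects to $\gamma$. The
field $X_{K_t}$ vanishes on $L$ whenever $G_t=0$. If $G\ne0$, it follows that
$\gamma$ is constant on $[\frac12,1]$. This is impossible, since $\gamma$ runs
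$k\ne0$ times through $\gamma_0$ during that interval. So $G=0$, the map $u$ is
constant, and $\gamma\equiv\gamma(0)=x_0$.

The boundary conditions of the linearized operator are constant, so its index is
zero. An element $\xi$ of its kernel satisfies
$\int\abs{\p_s\xi}^2=\int\Omega(\p_s\xi,\p_t\xi)=0$, by Stokes' theorem. Hence
$\xi$ is constant and lies in two transverse Lagrangian subspaces. So $\xi=0$.
\end{proof}

\subsection{Counting annuli}

We use the following standard facts on Floer's equation with moving Lagrangian
boundary conditions. See~\cite[Sections~8--11]{Se08} and~\cite{FHS,MS}. They
hold for annuli and for the strips introduced in Section~\ref{sec:trace}.

\begin{enumerate}
\item[(F1)] \emph{Transversality.} For generic $J$ all solutions are regular. In
   a generic path of data they are regular as solutions of the parametrized
   problem. It is enough to vary $J$ over $DT^*M$. Indeed, by unique
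   continuation a solution with $\p_su\not\equiv0$ has $\p_su\ne0$ at interior
   points arbitrarily close to the boundary on $L$. The remaining solutions are
   covered by Lemma~\ref{le:const}.
\item[(F2)] \emph{Compactness.} A sequence of solutions with bounded energy and
   bounded image has a subsequence which converges up to bubbling, and up to
   breaking along strip-like ends and long necks. Index and weight are additive
   in the limit. A disc bubble on $L$ contributes its Maslov index and its area.
\item[(F3)] \emph{Gluing and signs.} Regular strips of index zero with matching
   ends can be glued, also cyclically. For long necks this gives exactly one
   solution near the broken configuration, and that solution is regular. In case
   (E2) the spin structures orient all moduli spaces. Gluing is compatible with
   these orientations, up to a sign which does not depend on the solutions. The
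   exception is that closing up a strip at $p\in P$ contributes the local
   intersection number $\epsilon_p=\pm1$ of $L$ with the fibre;
   see~\cite{Ab10,WW}.
\end{enumerate}

There are no sphere bubbles and no disc bubbles on a fibre, because $\Omega$ is
exact and $\theta$ vanishes on the fibres. A disc bubble on $L$ is
$J_0$-holomorphic. So the definition of $\hbar_0$ gives:
\begin{equation}\label{eq:bubble}
   \text{below energy $\hbar_0$, every bubble has Maslov index at least two.}
\end{equation}

Let $\Mm(\dd,w)$ be the set of solutions of~\eqref{eq:floer} of index zero and
weight $w$.

\begin{proposition}[Invariance]\label{pr:inv}
Let $\dd$ be a datum of winding number $k$ with generic $J$, and let
$w+\|\dd\|<\hbar_0$. Then $\Mm(\dd,w)$ is finite. Its count $n(k,w)\in\K$ is the
same for all such data $\dd$.
\end{proposition}

\begin{proof}
Two such data can be joined by a path of data along which $w+\|\dd\|<\hbar_0$.
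First scale $G$ linearly to zero in both of them. Then interpolate $R$, $\psi$
and $a$ linearly, and join the families $J$ by a generic path. The condition
$a\ge|\dot\psi|$ is convex, and the cost is affine along each piece.

By Lemma~\ref{le:bounds} the solutions of weight $w$ along the path have bounded
image, and their energy is bounded by a constant less than $\hbar_0$. The domains
vary in a compact family, so no breaking occurs. Suppose that a sequence of
solutions of index zero develops a bubble. By~\eqref{eq:bubble} the principal
component of the limit has index at most $-2$. There is no such solution in a
generic one-parameter family. So the parametrized moduli space is a compact
one-dimensional cobordism, oriented in case (E2). The same argument shows that
$\Mm(\dd,w)$ is finite for a single generic datum.
\end{proof}

\begin{lemma}\label{le:degree}
$n(0,0)=\pm d\ne0$.
\end{lemma}

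\begin{proof}
Take $\psi=0$, $a=0$ and $G=0$. By Lemma~\ref{le:bounds}, solutions of weight
zero have energy zero. So they are the constant maps to the points $p\in P$,
which are regular by Lemma~\ref{le:const}. The constant annulus at $p$ arises by
closing up the constant strip. By (F3) the count is
$\pm\sum_{p\in P}\epsilon_p=\pm d$.
\end{proof}

\subsection{The trace formula}\label{sec:trace}

Choose a smooth nondecreasing function $\psi_+:\R\to[0,\ell]$ which equals $0$ on
$(-\infty,0]$ and $\ell$ on $[1,\infty)$. Put $\psi_-:=-\psi_+$,
$\gamma_\pm:=\gamma_0\circ\psi_\pm$ and $a:=\dot\psi_+$. For $p,q\in P$ consider
the strips $u:[0,1]\times\R\to T^*M$ which converge to $p$ as $t\to-\infty$ and
to $q$ as $t\to+\infty$, and which satisfy
\begin{equation}\label{eq:strip}
   \p_su+J^\pm_{s,t}(u)\bigl(\p_tu-a(t)X_{h}(u)\bigr)=0,\quad
   u(0,t)\in T^*_{\gamma_\pm(t)}M,\quad u(1,t)\in L .
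\end{equation}
Here $J^\pm$ agrees with $J_0$ outside $DT^*M$ and for $s=1$. For
$t\notin[0,1]$ both families equal one family $J_s$ which does not depend on $t$.

We choose these families generically. Then all solutions of~\eqref{eq:strip} are
regular, and so are all $J_s$-holomorphic strips between $T^*_{x_0}M$ and $L$. In
particular the former have index at least zero. The latter have index at least
one, unless they are constant.

The weight of a strip is again minus the integral of $\theta$ along its boundary
on $L$. The proof of Lemma~\ref{le:bounds} applies without change. It shows that
strips stay in $\{\rho\le\rho_0\}$, and that the solutions of~\eqref{eq:strip}
satisfy
\begin{equation}\label{eq:stripE}
   0\le E(u)\le w(u)+\lambda .
\end{equation}
The weight of a $J_s$-holomorphic strip equals its energy.

Consider the solutions of~\eqref{eq:strip} of index zero with
$w(u)\le(2r-1)\lambda$. Their energy is at most $2r\lambda<\hbar_0$. Breaking or
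bubbling would leave a component of negative index, by~\eqref{eq:bubble}. So
there are finitely many of them.

Let $\K[\R]$ be the commutative ring of finite sums $\sum b_iT^{w_i}$ with
$b_i\in\K$ and $w_i\in\R$. For $f\in\K[\R]$, let $[f]_w$ be the coefficient of
$T^w$. Define two $r\times r$ matrices over $\K[\R]$ by
\[
   (\Phi_\pm)_{pq}:=\sum_u\operatorname{sign}(u)\,T^{w(u)} ,
\]
where $u$ runs through these finitely many strips from $p$ to $q$.
By~\eqref{eq:stripE},
\begin{equation}\label{eq:val}
   \text{all exponents in the entries of $\Phi_\pm$ are at least $-\lambda$.}
\end{equation}
The supertrace of a matrix $X$ is $\str X:=\sum_{p\in P}\epsilon_pX_{pp}$.

\begin{proposition}[Trace formula]\label{pr:trace}
Let $i,j\ge0$ with $1\le m:=i+j\le2r$, and let $w\le(2r-m)\lambda$. Then
\[
   n(j-i,w)=\pm\bigl[\str(\Phi_-^{\,i}\,\Phi_+^{\,j})\bigr]_w .
\]
\end{proposition}

\begin{proof}
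Arrange $i$ copies of the data for $\gamma_-$ and then $j$ copies of the data for
$\gamma_+$ around a circle. Separate them by necks $[0,1]\times[0,\tau]$ which
carry the family $J_s$ and the boundary conditions $T^*_{x_0}M$ and $L$. After
rescaling the circle to length one, this is a datum $\dd_\tau$ with $G=0$. Its
winding number is $j-i$ and its cost is $m\lambda$. We have
$w+m\lambda\le2r\lambda<\hbar_0$, so $n(j-i,w)$ is defined.

Let $\tau\to\infty$ and take a sequence of solutions of weight at most $w$ and
index at most zero. By Lemma~\ref{le:bounds} and (F2), a subsequence converges to
a cyclic chain of $m$ solutions $u_1,\dots,u_m$ of~\eqref{eq:strip}. A priori
there may also be nonconstant $J_s$-holomorphic strips and disc bubbles. These
would contribute at least $1$ and at least $2$ to the index, respectively, while
each $u_l$ contributes at least $0$. So they do not occur, and each $u_l$ has
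index zero. In particular, for large $\tau$ there is no solution of negative index
and weight at most $w$.

The weights of the $u_l$ add up to at most $w$, and each of them is at least
$-\lambda$. Hence
\[
   w(u_l)\le w+(m-1)\lambda\le(2r-1)\lambda .
\]
So every $u_l$ is one of the strips counted by $\Phi_\pm$. Conversely, by (F3)
every cyclic chain of such strips with total weight $w$ glues to a unique regular
solution. Thus for large $\tau$ the set $\Mm(\dd_\tau,w)$ is in bijection with
these chains. Its count does not change under a small generic perturbation of $J$,
so it equals $n(j-i,w)$. By the sign rule in (F3), the count of the chains is the
stated coefficient of the supertrace.
\end{proof}

\section{Relative BPS-capacity}\label{sec:BPS}

We keep the notation of Section~\ref{sec:annuli}. The next result replaces the
computation of symplectic homology in~\cite{BPS,We06}.

\begin{theorem}[Nonvanishing]\label{thm:nonzero}
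There are $k\in\{1,\dots,r\}$ and $w\le k\lambda$ with $n(k,w)\ne0$.
\end{theorem}

\begin{proof}
The Cayley--Hamilton theorem over the commutative ring $\K[\R]$ gives
\[
   \Phi_-^{\,r}+c_1\Phi_-^{\,r-1}+\dots+c_r=0 .
\]
The coefficient $c_k$ is a homogeneous polynomial of degree $k$ in the entries of
$\Phi_-$. By~\eqref{eq:val}, all exponents in $c_k$ are at least $-k\lambda$.
Multiply the identity by $\Phi_+^{\,r}$ and take supertraces:
\begin{equation}\label{eq:CH}
   \str(\Phi_-^{\,r}\Phi_+^{\,r})
   =-\sum_{k=1}^rc_k\,\str(\Phi_-^{\,r-k}\Phi_+^{\,r}).
\end{equation}
Proposition~\ref{pr:trace} applies to the left hand side with $m=2r$ and $w=0$.
Together with Lemma~\ref{le:degree}, it shows that the coefficient of $T^0$ on the
left is $\pm d\ne0$.

So some summand on the right has a nonzero coefficient of $T^0$. For the
corresponding $k$ there is a $w\le k\lambda$ with
$[\str(\Phi_-^{\,r-k}\Phi_+^{\,r})]_w\ne0$. Now $m=2r-k$, so
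$w\le(2r-m)\lambda$. By Proposition~\ref{pr:trace} this coefficient is
$\pm n(k,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $k$ and $w$ be as in Theorem~\ref{thm:nonzero}. Choose a smooth nondecreasing
function $\chi:[0,1]\to[0,1]$ which equals $0$ near $0$ and $1$ near
$[\frac12,1]$. Set $G_t:=\dot\chi(t)H_{\chi(t)}$. The 1-periodic orbits of $G$ are
reparametrizations of those of $H$, with the same action and the same homotopy
class.

Let $\psi$ be nondecreasing, of winding number $k$, and constant on
$[0,\frac12]$. Put $a:=\dot\psi$. For every $R\ge1$ choose a generic family $J$ so
close to $J_0$ that the associated metrics are uniformly equivalent. The resulting
datum $\dd_R$ has cost $k\lambda+\delta$. By~\eqref{eq:hbar},
\[
   w+\|\dd_R\|\le2k\lambda+\delta<\hbar_0 .
\]
So Proposition~\ref{pr:inv} gives a solution $u_R$ of~\eqref{eq:floer} of weight
$w$, for every $R\ge1$.

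By Lemma~\ref{le:bounds}, the energies of the $u_R$ are bounded and their images
lie in a fixed compact set. Choose $s_R\in[0,R]$ such that the loop
$z_R:=u_R(s_R,\cdot)$ satisfies
\[
   \int_0^1\abs{\dot z_R-X_{K_t}(z_R)}^2dt=O(1/R).
\]
By the Arzel\`a--Ascoli theorem a subsequence converges uniformly, and hence in
$W^{1,2}$, to a 1-periodic orbit $z$ of $K$. This orbit represents $\alpha^k$. By
Lemma~\ref{le:bounds}(ii),
\begin{equation}\label{eq:action}
   \Aa_K(z)\ge c-w\ge c-k\lambda>c-k\ell_\alpha\ge k\ell_\alpha .
\end{equation}

It remains to see that $z$ is an orbit of $G$. The region $\{\rho\ge1-\eps\}$ is
invariant under the flow of $K$, and there $K_t=a(t)h(\rho)$. A 1-periodic orbit in
this region has constant $\rho$, and its action is
\[
   k\ell\,\bigl(\rho h'(\rho)-h(\rho)\bigr)\le k\ell\,\bigl(\rho-h(\rho)\bigr)
   \le k\lambda<k\ell_\alpha .
\]
By~\eqref{eq:action} the orbit $z$ is not of this kind. So it lies in
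$\{\rho<1-\eps\}$, where $K=G$.
\end{proof}

In the language of~\cite{BPS}, the theorem has the following consequence when
$\hbar(L)=\infty$. The capacity of $DT^*M$ relative to $L$, taken with respect to
the set of classes $\{\alpha,\dots,\alpha^r\}$, is at most $2r\ell_\alpha$.

\begin{remark}\label{re:exact}
If $\theta|_L$ is exact, then every annulus has weight zero. In~\eqref{eq:action} we
then get $\Aa_K(z)\ge c$, and the hypothesis $c\ge r\ell_\alpha$ is enough. For the
zero section we have $r=1$, and $x_0$ may be taken on a shortest closed geodesic in
the given free homotopy class. This recovers~\cite[Theorem~A]{We06}.
\end{remark}

\begin{example}[The powers are needed]\label{ex:power}
Let $r\ge3$ be odd and let $\sigma$ be the cyclic permutation of the coordinates of
$\R^r$. Let $M$ be the flat manifold obtained from $\R^r/\Z^r\times\R$ by dividing
by $(x,t)\mapsto(\sigma x,t+1)$, and let $\alpha$ be the class of this deck
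transformation. The graph of $\frac12dx_1$ projects to an embedded Lagrangian torus
$L\subset DT^*M$, which covers $M$ with degree $r$. It is essential, and it is
incompressible in $T^*M$. So $\hbar(L)=\infty$.

Let $F$ be a $\sigma$-invariant function on $(\R^{r+1})^*$, supported in small
disjoint balls around the covectors $\frac12dx_j$. Let it be equal to $-c$ at their
centres, with $c$ arbitrarily large. Then $H(x,y):=F(y)$ descends to $T^*M$ and
equals $-c$ on $L$. In the universal cover $y$ is constant along every orbit. So the
linear holonomy of a nonconstant periodic orbit fixes a covector in the support of
$F$, and therefore it is trivial. Hence no periodic orbit represents $\alpha^k$ with
$0<k<r$.
\end{example}

\begin{example}[The factor two is needed]\label{ex:two}
Let $M=\R/\Z$, let $\alpha$ be the positive generator, and let $L=\{y=-1+\eta\}$
with $\eta>0$ small. Then $r=\ell_\alpha=1$. There is a function
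$F\in C_0^\infty(-1,1)$ with $F'<1$ and $F(-1+\eta)=-2+2\eta$. The Hamiltonian
$F(y)$ has no 1-periodic orbit in the class $\alpha$.
\end{example}

\begin{example}[Surfaces]
Let $L$ be an orientable surface, so that all Maslov indices are even. For generic
$J$ there is no simple $J$-holomorphic disc of Maslov index at most zero, by a
dimension count. The class of any nonconstant disc is a sum of classes of simple
discs, by Lazzarini's theorem~\cite{La11}. Hence $\hbar(L)=\infty$.

So Theorem~\ref{thm:A} applies to every orientable Lagrangian surface of nonzero
degree over an orientable surface. Examples are the smooth spectral curves of Higgs
bundles; see~\cite{Sh}. Over a surface of genus at least two they exist in every
positive degree.
\end{example}

\section{Hypersurfaces}\label{sec:hyp}

In this section $H:T^*M\to\R$ is smooth, proper and bounded from below, and
$e_0:=\max_LH$. We write $\abs S$ for the Lebesgue measure of $S\subset\R$.

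\subsection{Excluding holomorphic discs}

The next proposition says that levels without contractible orbits shield $L$ from
all discs which need the outside of these levels. The proof is a length--area
argument for a stretched almost complex structure. It is in the tradition
of~\cite{HV92,FH23}, and it does not use a contact condition.

\begin{proposition}\label{pr:shield}
Let $S\subset(e_0,\infty)$ be a compact set of regular values with $\abs S>0$.
Suppose that no level $\{H=e\}$ with $e\in S$ carries a periodic orbit which is
contractible in $T^*M$. If $L$ is positive in $\{H\le\max S\}$, then
$\hbar(L)=\infty$.
\end{proposition}

\begin{proof}
After shrinking $S$ we may assume that it lies in a compact interval
$I\subset(e_0,\infty)$ of regular values. Fix $J\in\Jj$. Near $H^{-1}(I)$ put
\[
   X:=X_H,\qquad Y:=\frac{JX}{\Omega(X,JX)},\qquad\nu:=\Omega(\cdot,Y).
\]
Then $dH(Y)=\nu(X)=1$ and $dH(X)=\nu(Y)=0$. Let $\xi:=\ker dH\cap\ker\nu$. This
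subbundle is $J$-invariant. Let $\Pi$ be the projection to $\xi$ along $X$ and $Y$.
On $H^{-1}(I)$ we measure lengths in the fixed metric
\[
   \nu^2+dH^2+\Omega(\Pi\,\cdot,J\Pi\,\cdot).
\]
Choose $b>0$ such that every loop of length less than $b$ in a level $\{H=e\}$ with
$e\in I$ is contractible in that level.

For $N\ge1$ choose $J_N\in\Jj$ such that on $H^{-1}(I)$
\[
   J_N|_\xi=J|_\xi,\qquad J_NX=Y/N,\qquad J_NY=-NX .
\]
Fix $A>0$. We show that $\hbar(L,J_N)\ge A$ for large $N$. If not, then for a
sequence $N\to\infty$ there are nonconstant $J_N$-holomorphic discs $u=u_N$ with
boundary on $L$, area at most $A$, and Maslov index at most one.

Put $\phi:=H\circ u$ and let $j$ be the complex structure of the disc. On
$\phi^{-1}(I)$ we have $d\phi\circ j=u^*\nu/N$. For a regular value $e\in I$ of
$\phi$, the set $\Gamma_e:=\phi^{-1}(e)$ is a finite union of circles in the interior
of the disc, possibly empty. Let $v$ be its unit tangent vector, oriented so that
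$d\phi(jv)>0$. Then
\begin{equation}\label{eq:split}
   \nu(du\,v)=N\abs{d\phi}>0,\qquad
   u^*\Omega(v,jv)=N\abs{d\phi}^2+\abs{\Pi\,du\,v}^2 .
\end{equation}
The coarea formula and the Cauchy--Schwarz inequality give
\[
   \int_I\int_{\Gamma_e}\nu(du\,v)\,de\le A,\qquad
   \int_I\int_{\Gamma_e}\abs{\Pi\,du\,v}\,de\le\frac{A}{\sqrt N}.
\]
Put $C:=3A/\abs S$. By Sard's theorem there is a regular value $e=e_N\in S$ of $\phi$
with
\begin{equation}\label{eq:level}
   \int_{\Gamma_e}\nu(du\,v)\le C,\qquad
   \int_{\Gamma_e}\abs{\Pi\,du\,v}\le\frac{C}{\sqrt N}.
\end{equation}

Suppose that $u$ maps every component of $\Gamma_e$ to a loop of length less than
$b$. Take the component of $\{\phi\le e\}$ which contains the boundary of the disc,
and fill its holes by discs in $\{H=e\}$. This contracts the boundary loop of $u$
inside $\{H\le e\}$. Since $u$ has positive area and $L$ is positive in
$\{H\le e\}$, the Maslov index of $u$ is at least two. This is a contradiction.

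So some component of $\Gamma_e$ is mapped to a loop $z_N$ of length at least $b$.
By~\eqref{eq:level} its length is at most $2C$. Parametrize $z_N$ by arc length.
By~\eqref{eq:split} its velocity is a positive multiple of $X$ plus $\Pi\dot z_N$.
Hence
\[
   \int\abs{\dot z_N-X(z_N)}\le2\int\abs{\Pi\dot z_N}\le\frac{2C}{\sqrt N}.
\]
A subsequence therefore converges uniformly to a periodic orbit of $X$, with period
in $[b,2C]$, on a level which belongs to $S$. Each $z_N$ bounds a part of the disc
$u_N$. So the limit is contractible in $T^*M$, contrary to our assumption.
\end{proof}

\subsection{Almost existence and closed characteristics}

We pass from the capacity bound to energy levels by the method of Macarini and
Schlenk~\cite{MaS}.

\begin{proposition}\label{pr:measure}
Let $L$ be essential with $\hbar(L)=\infty$, and let $\alpha$ have infinite order.
Let $e_2>e_0$ and $\{H\le e_2\}\subset\{\rho<\Lambda\}$. For $T>0$, let $S_T$ be the
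set of those $e\in(e_0,e_2)$ for which $\{H=e\}$ carries no periodic orbit of period
at most $T$ representing one of $\alpha,\dots,\alpha^r$. Then
\[
   \abs{S_T}\le\frac{2r\Lambda\ell_\alpha}{T}.
\]
\end{proposition}

\begin{proof}
The periods of noncontractible orbits in a compact set are bounded from below. So
$S_T$ is open, by the Arzel\`a--Ascoli theorem. Suppose that the inequality fails.
Then there is a smooth function $f:\R\to\R$ such that
\[
   f'\in C_0^\infty(S_T),\qquad0\le f'\le T,\qquad
   f(e_2)=0,\qquad f(e_0)=-2r\Lambda\ell_\alpha .
\]
The Hamiltonian $\Lambda^{-1}f(H(x,\Lambda y))$ is compactly supported in $DT^*M$. It
equals $-2r\ell_\alpha$ on the rescaled Lagrangian $\Lambda^{-1}L$, and its flow is
conjugate to that of $f\circ H$. Rescaling the fibres preserves $\Jj$, so
$\hbar(\Lambda^{-1}L)=\infty$.

By Theorem~\ref{thm:A}, $f\circ H$ has a 1-periodic orbit which represents
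$\alpha^k$ for some $k\le r$. This orbit is not constant. So it lies on a level
$\{H=e\}$ with $f'(e)>0$, and therefore $e\in S_T$. But after reparametrization it is
a periodic orbit of $H$ of period $f'(e)\le T$. This contradicts the definition of
$S_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The regular values whose level carries a contractible periodic orbit form a countable
union of compact sets. Suppose that (i) fails. By Sard's theorem there is then a
compact set $S\subset(e_0,e_1)$ of regular values, of positive measure, whose levels
carry no such orbit. Proposition~\ref{pr:shield} gives $\hbar(L)=\infty$. Now apply
Proposition~\ref{pr:measure}, and let first $T$ and then $e_2$ tend to infinity. This
proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $Q_e$ be the image of $Q$ under the time-$e$ flow of $Z$. Choose $\eta\in(0,1)$
small, and choose a smooth proper function $H$, bounded from below, such that
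\[
   W=\{H\le0\},\qquad\max_LH<-\eta,\qquad
   \{H=e\}=Q_e\ \text{ for }\abs e\le\eta .
\]
The flow of $Z$ identifies the periodic orbits of $H$ of period $T$ on $Q_e$ with the
closed Reeb orbits of period $\exp(-e)\,T$ on $Q$. It preserves their homotopy
classes in $T^*M$.

Suppose that no closed Reeb orbit on $Q$ is contractible in $T^*M$. Then
Proposition~\ref{pr:shield} applies with $S=[-\eta,0]$ and gives $\hbar(L)=\infty$.
Let $W\subset\{\rho<\Lambda\}$ and let $\alpha$ have infinite order. Apply
Proposition~\ref{pr:measure} with $e_2=0$ and $T=3r\Lambda\ell_\alpha/\eta$. It shows
that $S_T$ does not contain the interval $(-\eta,0)$. Hence $Q$ carries a closed Reeb
orbit of period at most $3T$ which represents one of $\alpha,\dots,\alpha^r$. This
proves the theorem with $C=9r\Lambda/\eta$.
\end{proof}

\end{document}
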